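\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{harmonic}}
\newtheorem*{introC}{Theorem \ref{general}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\SP}{SP}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wa}{\widehat{\alpha}}

\begin{document}

\title[Optimal Chudnovsky bounds for monomial ideals]{The optimal Chudnovsky and Harbourne--Huneke bounds for monomial ideals}
\author{Claude}
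\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal of big height $e\geq2$ in a polynomial ring with graded maximal ideal $\m$. We prove that $I^{(er)}\subseteq\m^{\lceil r\delta_e\rceil}I^r$ for all $r\geq1$ and that $\wa(I)\geq(\alpha(I)+\delta_e)/e$, where
$$\delta_e=\min_{1\leq s\leq e-1}\frac{e(e-1)+s(s-1)}{e+s-1},$$
and we show that $\delta_e$ is optimal for every $e$. In particular, the inequality conjectured by Cooper, Embree, H\`a and Hoefel holds for all monomial ideals of big height $e$ if and only if $e\leq3$. We also prove a second bound for $\wa(I)$, which approaches the conjectured one as $\alpha(I)$ grows. Finally, we show that for arbitrary homogeneous ideals in characteristic zero no positive constant can take the place of $\delta_e$. This determines the optimal linear growth rate in a question of Harbourne and Huneke.
\end{abstract}

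\maketitle

\section{Introduction}

Containments between symbolic and ordinary powers give lower bounds for the degrees of hypersurfaces with prescribed singularities. Let $S=K[x_1,\dots,x_n]$ be a polynomial ring over a field $K$, with graded maximal ideal $\m$, and let $I$ be a nonzero proper homogeneous ideal. Write $\alpha(I)$ for its initial degree and $e$ for its \emph{big height}, the largest height of an associated prime. The \emph{Waldschmidt constant} of $I$ is
$$\wa(I)=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}{m}.$$
Ein, Lazarsfeld and Smith \cite{ELS} and Hochster and Huneke \cite{HoHu} proved that $I^{(er)}\subseteq I^r$ for all $r$, which gives $\wa(I)\geq\alpha(I)/e$. For reduced points in $\mathbb{P}^N$, where $e=N$, Chudnovsky \cite{Ch} predicted the stronger inequality
\begin{equation}\label{chud}
\wa(I)\geq\frac{\alpha(I)+e-1}{e}.
\end{equation}
Harbourne and Huneke \cite{HaHu} observed that \eqref{chud} would follow from
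\begin{equation}\label{hh}
I^{(er)}\subseteq\m^{r(e-1)}I^r\quad\text{for all }r\geq1.
\end{equation}
In \cite[Question 1.4]{HaHu} they asked for which $j$ the containment $I^{(Nr)}\subseteq\m^jI^r$ holds for all homogeneous ideals in $N+1$ variables.

For radical ideals there has been much recent progress. H\`a and Sivakumar \cite{HS} proved Chudnovsky's conjecture in characteristic zero, and Bisui, H\`a and Mahato \cite{BHM} obtained a containment version of the Esnault--Viehweg bound for homogeneous radical ideals. The monomial case, with the big height in the role of $N$, was taken up by Cooper, Embree, H\`a and Hoefel \cite{CEHH}. They proved \eqref{hh} for squarefree monomial ideals and conjectured \eqref{chud} for all monomial ideals \cite[Conjecture 6.6]{CEHH}. Bocci et al.\ \cite{BCG} gave a linear programming proof of \eqref{chud} in the squarefree case, and Bijender and Kumar \cite{BK} verified it for further classes. Camarneiro et al.\ \cite{CDF} found a lower bound valid for every monomial ideal, in terms of the number of variables. Very recently, Basak, Bijender and Kumar \cite{BBK} showed that the conjecture is false in general, and proved a modified bound under an additional condition.

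This leaves the problem of finding the correct form of \eqref{chud} and \eqref{hh} for monomial ideals. We solve it in every big height. For $e\geq2$ put
\begin{equation}\label{delta}
\delta_e=\min_{1\leq s\leq e-1}\frac{e(e-1)+s(s-1)}{e+s-1}.
\end{equation}
For $e=2,\dots,8$ these numbers are $1,\ 2,\ \frac{14}{5},\ \frac{11}{3},\ \frac92,\ \frac{16}{3},\ \frac{68}{11}$, and $\delta_e/e$ tends to $2\sqrt2-2$.

\begin{introA}
Let $e\geq2$ and let $I$ be a nonzero proper monomial ideal of big height at most $e$. Then
$$I^{(er)}\subseteq\m^{\lceil r\delta_e\rceil}I^r\ \text{ for all }r\geq1,\qquad\text{and}\qquad\wa(I)\geq\frac{\alpha(I)+\delta_e}{e}.$$
\end{introA}

Example~\ref{sharp} gives, for every $e$, an ideal for which the inequality is an equality and the exponent of $\m$ is best possible for infinitely many $r$. Consequently, \eqref{chud} and \eqref{hh} hold for all monomial ideals of big height $e$ exactly when $e\leq3$ (Corollary~\ref{three}).

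Our method comes from the work of Ficarra, Moradi and Muta \cite[Section 3]{FMM} on complementary edge ideals. They factor a monomial in a symbolic power by applying one non-decreasing step function to all of its exponents. The function is chosen so that all the inequalities coming from the primary components are respected at once, and the resulting bound does not depend on the number of variables. We apply this idea to points of the symbolic polyhedron, with the step functions $t\mapsto\min\{\lfloor t\rfloor,B\}$. The plain floor function already appears in \cite[Section 4]{CEHH}. The cap $B$ yields \eqref{hh} unless several exponents are tied at the top step, and a counting argument measures exactly what such ties can cost.

In Section~\ref{sec-harmonic} we take the size of $\alpha(I)$ into account. The result is the bound of \cite[Theorem 4.29]{CDF} for $\wa(I)$, with the number of variables replaced by the big height.

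\begin{introB}
Let $e\geq2$ and let $I$ be a nonzero proper monomial ideal of big height at most $e$. Write $\alpha(I)+e-1=eq+\rho$ with $0\leq\rho<e$. Then
$$\wa(I)\geq\frac{eq(q+1)}{e(q+1)-\rho}\geq\frac{\alpha(I)+e-1}{e}-\frac1{4q}.$$
\end{introB}

Finally, Section~\ref{sec-general} returns to the question of Harbourne and Huneke for all homogeneous ideals. There the answer is quite different: the best exponent $j$ is $o(r)$, already in the plane.

\begin{introC}
Let $\operatorname{char}K=0$ and $N\geq2$. For every $\delta>0$ there is a zero-dimensional subscheme of $\mathbb{P}^N$, supported at three points, whose ideal $I$ satisfies $\wa(I)<(\alpha(I)+\delta)/N$.
\end{introC}

\section{Preliminaries}

We fix notation and state the two known results on which our proofs depend.

For $\by\in\mathbb{R}^n$ and $A\subseteq[n]$ we write $y(A)=\sum_{i\in A}y_i$ and $|\by|=y([n])$. We set $A^c=[n]\setminus A$, $\bx_A=\prod_{i\in A}x_i$ and $t_+=\max\{t,0\}$. Vectors are compared componentwise. As in \cite{CEHH,HaHu}, symbolic powers are defined using all associated primes:
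$$I^{(m)}=\bigcap_{\mathfrak p\in\Ass(I)}(I^mS_{\mathfrak p}\cap S).$$

Until the end of Section~\ref{sec-harmonic}, $e\geq2$ is an integer and $I$ is a nonzero proper monomial ideal of big height at most $e$. Let $\mathcal P$ be the family of sets $P\subseteq[n]$ for which $\mathfrak p=(x_i:i\in P)$ is a maximal element of $\Ass(I)$. For such a set, $Q_P=IS_{\mathfrak p}\cap S$ is generated by monomials in the variables $x_i$ with $i\in P$. Its \emph{Newton polyhedron} $\NP(Q_P)$ is the convex hull of the exponent vectors of the monomials in $Q_P$. The \emph{symbolic polyhedron} of $I$ is
$$\SP(I)=\bigcap_{P\in\mathcal P}\NP(Q_P).$$

\begin{thm}[\cite{CEHH}, Theorems 3.7 and 5.4, Corollary 6.3]\label{polyhedron}
For all $m\geq1$ the following hold.
\begin{enumerate}
\item[\textup{(1)}] $I^{(m)}=\bigcap_{P\in\mathcal P}Q_P^m$. In particular, $I=\bigcap_{P\in\mathcal P}Q_P$.
\item[\textup{(2)}] If $\bx^{\ba}\in I^{(m)}$, then $\ba\in m\SP(I)$.
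\item[\textup{(3)}] $\wa(I)=\min\{|\by|:\by\in\SP(I)\}$.
\end{enumerate}
\end{thm}

Adjoining variables to $S$ does not affect $\alpha(I)$, $\wa(I)$ or the containments we study. We adjoin $e$ new variables and enlarge each $P\in\mathcal P$ by some of the new indices, keeping the generators of $Q_P$. Distinct members of $\mathcal P$ remain distinct. Thus we assume from now on that
\begin{equation}\label{size}
|P|=e\quad\text{for all }P\in\mathcal P.
\end{equation}

The strong Lefschetz property of monomial complete intersections is needed only in Section~\ref{sec-general}.

\begin{thm}[\cite{St,Wa}]\label{lefschetz}
Let $\operatorname{char}K=0$, $A=K[X_1,\dots,X_l]/(X_1^{a_1},\dots,X_l^{a_l})$ and $\sigma=\sum_i(a_i-1)$. If $0\leq2m\leq\sigma$, then multiplication by $(X_1+\dots+X_l)^{\sigma-2m}$ is a bijection $A_m\to A_{\sigma-m}$.
\end{thm}

\section{The optimal containment}\label{sec-main}

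In this section we prove Theorem~\ref{main} and show that it is sharp. It is convenient to work with the difference $\varepsilon_e=e-1-\delta_e$. Put
$$g(p,s)=\frac{(s-1)(p-s)}{p+s}.$$
The fraction in \eqref{delta} equals $e-1-g(e-1,s)$, and $g$ is non-decreasing in $p$. Hence
\begin{equation}\label{epsilon}
\varepsilon_e=\max\{g(p,s):p,s\in\mathbb{N},\ 1\leq s\leq p\leq e-1\}\geq0.
\end{equation}

We need two lemmas. The first says that the more monomials a single component $Q_P$ misses, the stronger the inequality it imposes on the symbolic polyhedron.

\begin{lemma}\label{test}
Let $P\in\mathcal P$ and $\bb\in\mathbb{N}^n$. Let $\mathcal R$ be a nonempty family of subsets of $\{i:b_i\geq1\}$ such that $\bx^{\bb}/\bx_R\notin Q_P$ for all $R\in\mathcal R$. Put $C=P\cap\bigcap_{R\in\mathcal R}R$. Then every $\by\in\NP(Q_P)$ satisfies
$$\sum_{i\in C}\frac{y_i}{b_i}+\sum_{i\in P\setminus C}\frac{y_i}{b_i+1}\geq1.$$
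In particular, if $\bx^{\bb}\notin Q_P$, then $\sum_{i\in P}y_i/(b_i+1)\geq1$.
\end{lemma}

\begin{proof}
It suffices to treat $\by=\bv$, where $\bx^{\bv}$ is a minimal generator of $Q_P$. Then $\bv$ is supported on $P$. The inequality is clear if $v_i>b_i$ for some $i$, or if $v_i=b_i$ for some $i\in C$. Assume that neither happens. Since $\bx^{\bv}$ does not divide $\bx^{\bb}/\bx_R$, each $R\in\mathcal R$ contains an index $i$ with $v_i=b_i\geq1$, and this index lies in $P\setminus C$. Fix one such $i$. Some $R'\in\mathcal R$ does not contain it, and so $R'$ provides a second such index. Each of the two contributes at least $1/2$ to the sum. The last assertion is the case $\mathcal R=\{\emptyset\}$.
\end{proof}

The second lemma is the counting argument that handles ties.

\begin{lemma}\label{count}
Let $1\leq s<k$ be integers, and let $\psi\in\mathbb{R}_{\geq0}^k$, $\eta>0$ and $w\in\mathbb{R}$ satisfy
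$$|\psi|=k-w-s-\eta\qquad\text{and}\qquad k-w\leq e.$$
Call an $s$-subset $R\subseteq[k]$ \emph{light} if $\psi(R)<\eta+1$. Suppose that to every $s$-subset $R$ is assigned a set $U_R\subseteq[k]$ such that
\begin{enumerate}
\item[\textup{(1)}] $\psi(R)\geq\eta+\psi(U_R)+\bigl||U_R|-w\bigr|$,
\item[\textup{(2)}] $U_R\cap R=\emptyset$ if $R$ is light,
\item[\textup{(3)}] $U_R\neq U_{R'}$ if $R$ and $R'$ are distinct light sets.
\end{enumerate}
Then $\eta\leq\varepsilon_e$.
\end{lemma}

\begin{proof}
Put $v=\lfloor w\rfloor$, $\zeta=w-v$ and $p=k-v-1$. Then $p+1=\lceil k-w\rceil\leq e$, and
\begin{equation}\label{total}
|\psi|=p+1-s-\zeta-\eta.
\end{equation}
As $|\psi|\geq0$ and $\eta>0$, we get $s\leq p\leq e-1$. We will use several times that the mean of $\psi(R)$ over all $s$-subsets is $s|\psi|/k$.

Suppose that $w\leq-1$, so that $k\leq p$. By (1) we have $\psi(R)\geq\eta-w$ for all $R$, and hence $s(k-w-s-\eta)\geq k(\eta-w)$. This gives $(k+s)\eta\leq(s+w)(k-s)$, and so $\eta\leq g(k,s)\leq\varepsilon_e$.

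From now on let $w>-1$, so that $p\leq k$. By \eqref{total}, the inequality $\eta\leq g(p,s)$ is equivalent to
\begin{equation}\label{goal}
s|\psi|+s\zeta\geq p(\eta+1).
\end{equation}
We may assume that $\psi_1\leq\dots\leq\psi_k$. If $[s]$ is not light, then no set is light, so $s|\psi|\geq k(\eta+1)$ and \eqref{goal} holds. Assume therefore that $[s]$ is light, and put $u=|U_{[s]}|$. Conditions (1) and (2) give $|u-w|<1$ and
\begin{equation}\label{smallest}
\psi_1+\dots+\psi_s\geq\eta+u\psi_s+|u-w|.
\end{equation}
In particular, $s>u\geq v$. We distinguish two cases.

\textbf{Case 1.} Suppose $u\geq2$. Then $s\geq3$, and $(s-2)\psi_s\geq\eta$ by \eqref{smallest}. Therefore
$$|\psi|\geq\eta+2\psi_s+(k-s)\psi_s\geq\frac{k\eta}{s-2}.$$
Since $w>1$, we have $k\geq p+1$. Together with \eqref{total} this yields
$$\eta\leq\frac{(s-2)(p+1-s)}{k+s-2}\leq g(p,s-1)\leq\varepsilon_e.$$

\textbf{Case 2.} Suppose $u\leq1$. Then $v\in\{-1,0,1\}$. Put $M=\binom ks$, and note that $M\geq k$. If $R$ is light, then $|U_R|\in\{v,v+1\}$ by (1). Hence, by (1) and (3), the sum of $\eta+1-\psi(R)$ over all light sets is at most $\Delta_0+\Delta_1$, where
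$$\Delta_0=\sum_{|U|=v}(1-\zeta-\psi(U))_+,\qquad\Delta_1=\sum_{|U|=v+1}(\zeta-\psi(U))_+,$$
and $U$ runs over subsets of $[k]$. Averaging over all $R$ gives
$$s|\psi|\geq k(\eta+1)-\frac kM(\Delta_0+\Delta_1).$$
Since $k-p=v+1$, inequality \eqref{goal} follows by adding the two estimates
$$\text{(a)}\quad\frac kM\Delta_0\leq(v+1)(1-\zeta+\eta),\qquad\qquad\text{(b)}\quad\frac kM\Delta_1\leq(s+v+1)\zeta.$$

(a) If $v=-1$, then $\Delta_0=0$, and if $v=0$, then $\Delta_0=1-\zeta$. In both cases the estimate is clear. Let $v=1$. Then $2\leq s\leq p=k-2$, so $k/M\leq2/(k-1)$. By \eqref{total} we have $|\psi|\geq1-\zeta-\eta$. Hence
\begin{align*}
\Delta_0&=k(1-\zeta)-\sum_{i=1}^k\min\{1-\zeta,\psi_i\}\\
&\leq k(1-\zeta)-\min\{1-\zeta,|\psi|\}\leq(k-1)(1-\zeta)+\eta,
\end{align*}
and (a) follows.

(b) We always have $\Delta_1\leq\zeta\binom k{v+1}$. This proves (b) when $v=-1$. Let $v\in\{0,1\}$, and recall that $v+1\leq s\leq k-v-1$. If $s=v+1$, then $u=v=s-1$, so \eqref{smallest} gives $\psi_1\geq\zeta$ and $\Delta_1=0$. If $s=k-v-1$, then $M=\binom k{v+1}$ and $k=s+v+1$, so (b) holds. In the remaining range $v+2\leq s\leq k-v-2$, we have $M\geq\binom k{v+2}$ and $k\geq2v+4$. Thus
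$$\frac kM\binom k{v+1}\leq\frac{k(v+2)}{k-v-1}\leq\frac{2(v+2)^2}{v+3}\leq2v+3\leq s+v+1.$$
This proves (b), and with it the lemma.
\end{proof}

We now apply the step function.

\begin{prop}\label{rounding}
For every $\by\in e\SP(I)$ there is a monomial $\bx^{\bv}\in I$ with $\bv\leq\by$ and $|\bv|\leq|\by|-\delta_e$.
\end{prop}

\begin{proof}
For each $P\in\mathcal P$ we have $\sum_{i\in P}y_i/(\lfloor y_i\rfloor+1)<e$. So $\bx^{\lfloor\by\rfloor}\in I$ by Lemma~\ref{test}, applied to $\by/e$. Let $D+1$ be the least degree of a monomial $\bx^{\bv}\in I$ with $\bv\leq\by$. Then $D\geq0$. Put $\eta=D+e-|\by|$. We must show that $\eta\leq\varepsilon_e$, so we may assume that $\eta>0$.

For $B\in\mathbb{N}$ define $f_B(t)=\min\{\lfloor t\rfloor,B\}$. Let $B$ be the least integer with $\sum_if_B(y_i)>D$. It exists because $\bx^{\lfloor\by\rfloor}\in I$, and $B\geq1$. Set
$$b_i=f_B(y_i),\qquad\psi=\by-\bb,\qquad T=\{i:b_i=B\},\qquad k=|T|,\qquad s=|\bb|-D.$$
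Since $\sum_if_{B-1}(y_i)=|\bb|-k$, we have $1\leq s\leq k$. Moreover, $\psi\geq0$ and
\begin{equation}\label{surplus}
|\psi|=e-s-\eta.
\end{equation}
For $i\notin T$ we have $b_i+1\leq B$ and $\psi_i<1$.

For every $s$-subset $R\subseteq T$, the monomial $\bx^{\bb}/\bx_R$ has degree $D$, so it is not in $I$. Choose $P_R\in\mathcal P$ with $\bx^{\bb}/\bx_R\notin Q_{P_R}$. Now fix $R$, write $P=P_R$, and let $C$ be the intersection of $P$ with all the sets $R'$ for which $P_{R'}=P$. Put
$$X=\sum_{i\in(P\cap T)\setminus C}(1-\psi_i),\qquad Y=\sum_{i\in P\setminus T}(1-\psi_i).$$
Apply Lemma~\ref{test} to $\by/e$, multiply by $e$, and subtract $1$ from each of the $e$ summands, using \eqref{size}. After multiplication by $B$ we obtain
\begin{equation}\label{blocked}
\psi(C)\geq\sum_{i\in P\setminus C}\frac{B(1-\psi_i)}{b_i+1}\geq\frac B{B+1}X+Y.
\end{equation}
On the other hand, \eqref{surplus} gives
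\begin{equation}\label{identity}
X+Y=e-|C|-\psi(P)+\psi(C)=\eta+(s-|C|)+\psi(P^c)+\psi(C).
\end{equation}
Thus $X+Y>\psi(C)$, and \eqref{blocked} forces $X>0$. This excludes $s=k$, for then $R=T$, $C=P\cap T$ and $X=0$. It also turns \eqref{blocked} into $2\psi(C)\geq X+2Y$. Substituting \eqref{identity} and using $C\subseteq R$, we get
\begin{equation}\label{key}
\psi(R)\geq\eta+(s-|C|)+\psi(T\setminus P)+d(P),
\end{equation}
where $d(P)=Y+\psi(P^c\setminus T)$. Notice that $d(P)$ is the $\ell^1$-distance, in the coordinates outside $T$, between $\psi$ and the indicator vector of $P$.

We verify the hypotheses of Lemma~\ref{count} for the restriction of $\psi$ to $T$, with
$$U_R=T\setminus P_R\qquad\text{and}\qquad w=k-e+\psi(T^c).$$
Clearly $k-w\leq e$, and $\psi(T)=k-w-s-\eta$ by \eqref{surplus}. Since $|P\setminus T|=e-k+|U_R|$, we have
$$d(P)\geq\bigl||P\setminus T|-\psi(T^c)\bigr|=\bigl||U_R|-w\bigr|.$$
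So \eqref{key} implies (1).

If $R$ is light, then \eqref{key} gives $C=R$ and $d(P_R)<1$. In particular, $R\subseteq P_R$, which is (2). The equality $C=R$ also shows that $P_{R'}\neq P_R$ for all $R'\neq R$. If distinct light sets $R,R'$ had $U_R=U_{R'}$, then $P_R\setminus T$ and $P_{R'}\setminus T$ would be distinct sets of the same size. The triangle inequality would give $d(P_R)+d(P_{R'})\geq2$, a contradiction. This proves (3), and Lemma~\ref{count} yields $\eta\leq\varepsilon_e$.
\end{proof}

\begin{thm}\label{main}
Let $e\geq2$ and let $I$ be a nonzero proper monomial ideal of big height at most $e$. Then
$$I^{(er)}\subseteq\m^{\lceil r\delta_e\rceil}I^r\ \text{ for all }r\geq1,\qquad\text{and}\qquad\wa(I)\geq\frac{\alpha(I)+\delta_e}{e}.$$
\end{thm}

\begin{proof}
Let $\bx^{\ba}\in I^{(er)}$. By Theorem~\ref{polyhedron} we have $\ba/r\in e\SP(I)$. Proposition~\ref{rounding} provides $\bx^{\bv}\in I$ with $r\bv\leq\ba$ and $|\ba-r\bv|\geq r\delta_e$. Hence
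$$\bx^{\ba}=\bx^{\ba-r\bv}(\bx^{\bv})^r\in\m^{\lceil r\delta_e\rceil}I^r.$$
It follows that $\alpha(I^{(er)})\geq r(\alpha(I)+\delta_e)$. Dividing by $er$ and letting $r\to\infty$ gives the inequality.
\end{proof}

The next example shows that $\delta_e$ cannot be increased. It is obtained from the irreducible decomposition of a power of a monomial prime ideal, by using new variables to separate the radicals of the components. Waldschmidt-type constants of irreducible decompositions were studied in \cite{CDF}, and the failure of \eqref{chud} is due to \cite{BBK}. The point here is that the bound of Theorem~\ref{main} is attained.

\begin{ex}\label{sharp}
Let $p=e-1$ and $d\geq1$. In the variables $x_1,\dots,x_p$ and $z_{\bb,j}$, put
$$I_{e,d}=\bigcap_{\bb\in\mathbb{N}^p,\ |\bb|=d-1}\ \bigcap_{j=1}^d\ (x_1^{b_1+1},\dots,x_p^{b_p+1},z_{\bb,j}).$$
The components have distinct radicals of height $e$, so $I_{e,d}^{(m)}$ is the intersection of their $m$th powers. If a monomial has degree less than $d$, then its $x$-part divides some $\bx^{\bb}$ with $|\bb|=d-1$, and it misses one of $z_{\bb,1},\dots,z_{\bb,d}$. So it is not in $I_{e,d}$. Since $x_1^d\in I_{e,d}$, we get $\alpha(I_{e,d})=d$. Furthermore, if $d!$ divides $a$, then
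\begin{equation}\label{member}
(x_1\cdots x_p)^a\in I_{e,d}^{(m)}\quad\text{whenever}\quad m\leq a\min_{|\bb|=d-1}\sum_{i=1}^p\frac1{b_i+1}.
\end{equation}

Let $s$ attain the minimum in \eqref{delta}, and take $d=e-s$ and $I=I_{e,d}$. Since $1/(b+1)\geq1-b/2$ for $b\in\mathbb{N}$, the minimum in \eqref{member} is at least $(e+s-1)/2$. Let $\ell$ be a positive multiple of $d!$ and put $r=\ell(e+s-1)$. Then $(x_1\cdots x_p)^{2e\ell}\in I^{(er)}$, and the degree of this monomial is
$$2e(e-1)\ell=r(e-s)+\ell\bigl(e(e-1)+s(s-1)\bigr)=r(\alpha(I)+\delta_e).$$
Therefore $I^{(er)}\not\subseteq\m^{r\delta_e+1}I^r$ for all these $r$. By Theorem~\ref{main}, we also get $\wa(I)=(\alpha(I)+\delta_e)/e$.
\end{ex}

\begin{cor}\label{three}
For $e\geq1$ the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every monomial ideal of big height $e$ satisfies \eqref{hh}.
\item[\textup{(b)}] Every monomial ideal of big height $e$ satisfies \eqref{chud}.
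\item[\textup{(c)}] $e\leq3$.
\end{enumerate}
\end{cor}

\begin{proof}
An ideal of big height one is principal, so both statements hold for $e=1$. For $e\geq2$, Theorem~\ref{main} and Example~\ref{sharp} show that each of (a) and (b) is equivalent to $\varepsilon_e=0$. By \eqref{epsilon}, this means that there is no integer $s$ with $1<s<e-1$.
\end{proof}

\section{Prescribed initial degree}\label{sec-harmonic}

The extremal ideals above have initial degree less than $e$. In this section we show that, for fixed $e$, the possible defect in \eqref{chud} tends to zero as the initial degree grows.

For positive integers $d$ and $e$, write $d+e-1=eq+\rho$ with $0\leq\rho<e$. Let
$$H_e(d)=\frac{eq(q+1)}{e(q+1)-\rho}.$$
This is the harmonic mean of $\rho$ copies of $q+1$ and $e-\rho$ copies of $q$. The arithmetic mean of the same numbers is $(d+e-1)/e$. In the proof we round by a capped version of the Jefferson--D'Hondt rule of apportionment. We then split the point, as in \cite{FMM}, by applying one function to all of its coordinates.

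\begin{thm}\label{harmonic}
Let $e\geq2$ and let $I$ be a nonzero proper monomial ideal of big height at most $e$. Write $\alpha(I)+e-1=eq+\rho$ with $0\leq\rho<e$. Then
$$\wa(I)\geq H_e(\alpha(I))\geq\frac{\alpha(I)+e-1}{e}-\frac1{4q}.$$
\end{thm}

\begin{proof}
Put $H=H_e(\alpha(I))$ and $D=\alpha(I)-1$. We have $q\leq H<q+1$, and
$$\frac{eq+\rho}e-H=\frac{\rho(e-\rho)}{e(e(q+1)-\rho)}\leq\frac1{4q}.$$
It remains to prove that $|\by|\geq H$ for $\by\in\SP(I)$. If $D=0$, then $H=1$, and this is Lemma~\ref{test} with $\bb=0$. Let $D\geq1$. Since $\SP(I)$ is closed under increasing coordinates, by continuity and after relabeling we may assume that $y_1\geq\dots\geq y_n>0$.

Set $\gamma_i=q+1$ for $i\leq\rho$ and $\gamma_i=q$ for $i>\rho$. There are at least $\sum_{i\leq e}(\gamma_i-1)=D$ pairs $(i,j)$ with $1\leq j<\gamma_i$. Select $D$ of them with the largest quotients $y_i/j$, and let $\theta$ be the smallest selected quotient. Let $b_i$ be the number of selected pairs with first entry $i$, and put $c_i=b_i+1$. Then $|\bb|=D$ and $\theta b_i\leq y_i$. Also, $y_i\leq\theta c_i$ unless $c_i=\gamma_i$.

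Write $\by=\by'+\by''$, where $y_i'=\min\{y_i,q\theta\}$. Then
$$\theta b_i\leq y_i'\leq\theta c_i\ \text{ for all }i,\qquad\text{and}\qquad c_i=\gamma_i\ \text{ whenever }y_i''>0.$$
Since $\bx^{\bb}\notin I$, Lemma~\ref{test} gives $P\in\mathcal P$ with $\sum_{i\in P}y_i/c_i\geq1$. So it is enough to prove
$$\text{(a)}\quad|\by'|\geq H\sum_{i\in P}\frac{y_i'}{c_i},\qquad\qquad\text{(b)}\quad|\by''|\geq H\sum_{i\in P}\frac{y_i''}{\gamma_i}.$$

(a) If $c_i\leq q$, then $y_i'(1-H/c_i)\geq\theta(b_i+1-H)$. If $c_i=q+1$, then $y_i'=q\theta$, so $y_i'(1-H/c_i)=\theta(b_i-qH/(q+1))$. At most $\rho$ indices are of the second kind, and $qH/(q+1)\geq H-1$. Using $y_i'\geq\theta b_i$ for $i\notin P$, we obtain
$$|\by'|-H\sum_{i\in P}\frac{y_i'}{c_i}\geq\theta\left(D-(e-\rho)(H-1)-\frac{\rho qH}{q+1}\right)=\theta(D+e-\rho-eq)=0.$$

(b) The vector $\by''$ is non-increasing, so it is a non-negative combination of the indicator vectors of the sets $[j]$. Thus it suffices to show that $\sum_{i\in P\cap[j]}1/\gamma_i\leq j/H$ for all $j$. The sequence $1/\gamma_i$ is non-decreasing and its first $e$ terms have mean $1/H$, which settles the case $j\leq e$. If $j>e$, then $P$ misses at least $j-e$ elements of $[j]$. Hence
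$$\sum_{i\in P\cap[j]}\frac1{\gamma_i}\leq\frac eH+\frac{j-e}q-\frac{j-e}{q+1}\leq\frac jH,$$
because $H\leq q(q+1)$.
\end{proof}

\begin{cor}
Let $e\geq2$.
\begin{enumerate}
\item[\textup{(a)}] Every monomial ideal $I$ of big height $e$ satisfies $\wa(I)\geq\lceil\alpha(I)/e\rceil$. If $\alpha(I)\equiv1\pmod e$, then $I$ satisfies \eqref{chud}.
\item[\textup{(b)}] The infimum of $\wa(I)$ over all monomial ideals of big height $e$ and initial degree $d$ lies between $H_e(d)$ and $H_{e-1}(d)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) holds because $H_e(\alpha(I))\geq q=\lceil\alpha(I)/e\rceil$. For (b), by convexity the minimum in \eqref{member} is attained when the $b_i$ are as equal as possible. Its value is $p/H_p(d)$ with $p=e-1$, and so $\wa(I_{e,d})\leq H_{e-1}(d)$.
\end{proof}

We do not know the exact value of this infimum for every pair $(e,d)$.

\section{Arbitrary homogeneous ideals}\label{sec-general}

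In this section we show that Theorem~\ref{main} has no counterpart for all homogeneous ideals. The examples are built so that the monomial $(x_0x_1x_2)^k$, which arises by rounding down with a very small error, cannot be replaced by any form of lower degree.

\begin{thm}\label{general}
Let $\operatorname{char}K=0$ and $N\geq2$. For every $\delta>0$ there is a zero-dimensional subscheme of $\mathbb{P}^N$, supported at three points, whose ideal $I$ satisfies $\wa(I)<(\alpha(I)+\delta)/N$.
\end{thm}

\begin{proof}
Fix an integer $c\geq3$, and put $k=Nc-1$, $p=k+7$ and $L=(N-2)cp$. Let $\lambda$ be a positive integer, to be chosen below. In $K[u,v,t_3,\dots,t_N]$ set
$$\theta=(t_3\cdots t_N)^{3k},\qquad w=u-v^p-\theta^p-\lambda v\theta^{p-1},$$
and let
$$J=(w^c,\ v^{cp},\ t_3^{3kL},\dots,t_N^{3kL}).$$
When $N=2$ there are no variables $t_i$, and we put $\theta=0$ throughout. The elements $w,v,t_3,\dots,t_N$ form a coordinate system, so $J$ is primary to the origin.

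Give $\mathbb{P}^N$ the coordinates $x_0,x_1,x_2,t_3,\dots,t_N$, and read the indices of the $x_l$ modulo $3$. In each chart $x_l=1$, take the scheme defined by $J$ with $u=x_{l+1}$ and $v=x_{l+2}$. Let $I$ be the saturated ideal of the union of these three schemes. A form lies in $I^{(m)}$ if and only if its three dehomogenizations lie in $J^m$.

\textbf{Step 1.} We bound $\wa(I)$ from above. Give $w$, $v$ and $t_i$ the weights $1/c$, $1/(cp)$ and $1/(3kL)$. A monomial in these coordinates of weight at least $m+N$ lies in $J^m$. The element $u$ is homogeneous of weight $1/c$. Hence $(x_0x_1x_2)^a\in I^{(m)}$ whenever $a(p+1)/(cp)\geq m+N$. It follows that
\begin{equation}\label{upper}
N\wa(I)\leq\frac{3Ncp}{p+1}=3k+\frac{21}{k+8}.
\end{equation}

\textbf{Step 2.} We choose $\lambda$. Consider the algebra
$$A=K[w,v,\theta]/(w^c,v^{cp},\theta^L),$$
with $\theta$ omitted if $N=2$, graded by $\deg w=p$ and $\deg v=\deg\theta=1$. Its element $u=w+v^p+\theta^p+\lambda v\theta^{p-1}$ has degree $p$. We claim that for a suitable $\lambda$ the following hold in $A$.
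\begin{enumerate}
\item[(i)] The elements $u^iv^j$ with $pi+j<p(k-3)$ and $j<3p$ are linearly independent.
\item[(ii)] $u^{k-1}v^{p-2}\neq0$.
\end{enumerate}

We first check (i) for $\lambda=0$. A nontrivial homogeneous combination of these elements has the form $v^ju^{i-m}F(u,v^p)$, where $0\leq j<p$, $i\leq k-4$, $m=\min\{i,2\}$, and $F$ is a nonzero binary form of degree $m$. The subalgebra $A'$ generated by $w,v^p,\theta^p$ is a monomial complete intersection. In its standard grading, its relations have degree at least $3$ and its socle degree is at least $k-2$. So $F(u,v^p)\neq0$ in $A'$. As $i+m\leq k-2$, Theorem~\ref{lefschetz} gives $u^{i-m}F(u,v^p)\neq0$. Multiplication by $v^j$ is injective on $A'$, and this proves (i) for $\lambda=0$. Independence amounts to the non-vanishing of a minor which is a polynomial in $\lambda$. So we can fix a positive integer $\lambda$ for which (i) holds.

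All coefficients in the expansion of $u^{k-1}v^{p-2}$ are non-negative integers. If $N\geq3$, the expansion contains
$$w^{c-1}(v^p)^{c-1}(\theta^p)^{(N-2)c-1}(v\theta^{p-1})\,v^{p-2}=w^{c-1}v^{cp-1}\theta^{L-1}.$$
If $N=2$, it contains $w^{c-1}v^{cp-2}$. These monomials are nonzero in $A$, so (ii) holds.

\textbf{Step 3.} We show that $\alpha(I)\geq3k$. Suppose that $I$ contains a nonzero form of degree less than $3k$. Regard it as a polynomial in $t_3,\dots,t_N$, and let $G\in K[x_0,x_1,x_2]$ be one of its nonzero coefficients. If $N\geq3$, the monomials $\mathbf{t}^{\gamma}\theta^h$ with all $\gamma_i<3k$ and $h<L$ are distinct and lie outside $(t_3^{3kL},\dots,t_N^{3kL})$. Hence, for every $N$, each of the three dehomogenizations of $G$ vanishes in $A$. So do their homogeneous components for the grading of Step 2.

Let $x_0^{a_0}x_1^{a_1}x_2^{a_2}$ be a monomial of $G$. Then $a_0+a_1+a_2\leq3k-1$, and (i) gives
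$$pa_l+a_{l+1}\geq p(k-3)\quad\text{for all }l.$$
Suppose that $a_l\leq k-4$. Then $a_l+a_{l+1}\geq k-4+p=2k+3$, so $a_{l+2}\leq k-4$. The displayed inequality for $l+2$ now gives $a_l\geq p$, a contradiction. Thus all exponents occurring in $G$ lie between $k-3$ and $k+5=p-2$.

Consequently, in each chart the monomials of $G$ have pairwise distinct degrees in $A$, and each of them vanishes in $A$. But any monomial of $G$ has an exponent at most $k-1$. In the chart in which the corresponding variable is $u$, this monomial divides $u^{k-1}v^{p-2}$, contrary to (ii).

Hence $\alpha(I)\geq3k$. By \eqref{upper}, we get $N\wa(I)-\alpha(I)\leq21/(k+8)$, which is less than $\delta$ for large $c$.
\end{proof}

We conclude with the consequence for \cite[Question 1.4]{HaHu}.

\begin{cor}
Let $\operatorname{char}K=0$ and $N\geq2$. Let $j(r)$ be the largest integer $j$ such that $I^{(Nr)}\subseteq\m^jI^r$ for every proper homogeneous ideal $I$ of $K[x_0,\dots,x_N]$. Then $\lim_{r\to\infty}j(r)/r=0$.
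\end{cor}

\begin{proof}
We have $j(r)\geq0$ by \cite{ELS,HoHu}. For every nonzero proper homogeneous ideal $I$, comparing initial degrees gives $j(r)\leq\alpha(I^{(Nr)})-r\alpha(I)$. Hence $\limsup_{r}j(r)/r\leq N\wa(I)-\alpha(I)$. By Theorem~\ref{general}, the right-hand side can be made arbitrarily small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBK} N.~Basak, Bijender and A.~Kumar, \emph{On the Waldschmidt constant of monomial ideals}, arXiv:2611.19424 (2026).

\bibitem{BK} Bijender and A.~Kumar, \emph{Waldschmidt constant of monomial ideals and Simis ideals}, arXiv:2512.22940 (2025).

\bibitem{BHM} S.~Bisui, T.~H.~H\`a and D.~Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012 (2026).

\bibitem{BCG} C.~Bocci, S.~Cooper, E.~Guardo, B.~Harbourne, M.~Janssen, U.~Nagel, A.~Seceleanu, A.~Van Tuyl and T.~Vu, \emph{The Waldschmidt constant for squarefree monomial ideals}, J. Algebraic Combin. \textbf{44} (2016), 875--904.

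\bibitem{CDF} J.~Camarneiro, B.~Drabkin, D.~Fragoso, W.~Frendreiss, D.~Hoffman, A.~Seceleanu, T.~Tang and S.~Yang, \emph{Convex bodies and asymptotic invariants for powers of monomial ideals}, arXiv:2101.04008 (2021).

\bibitem{Ch} G.~V.~Chudnovsky, \emph{Singular points on complex hypersurfaces and multidimensional Schwarz lemma}, S\'eminaire de Th\'eorie des Nombres, Paris 1979--80, Progr. Math. \textbf{12}, Birkh\"auser, 1981, 29--69.

\bibitem{CEHH} S.~M.~Cooper, R.~J.~D.~Embree, H.~T.~H\`a and A.~H.~Hoefel, \emph{Symbolic powers of monomial ideals}, Proc. Edinb. Math. Soc. \textbf{60} (2017), 39--55.

\bibitem{ELS} L.~Ein, R.~Lazarsfeld and K.~E.~Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem{FMM} A.~Ficarra, S.~Moradi and Y.~Muta, \emph{Symbolic Rees algebras of complementary edge ideals}, arXiv:2609.01165 (2026).

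\bibitem{HS} T.~H.~H\`a and A.~Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040 (2026).

\bibitem{HaHu} B.~Harbourne and C.~Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 247--266.

\bibitem{HoHu} M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem{St} R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{Wa} J.~Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, Adv. Stud. Pure Math. \textbf{11} (1987), 303--312.

\end{thebibliography}

\end{document}
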